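\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\vr}{\varepsilon}
\newcommand{\cn}{c_{\mathrm{nod}}}

\begin{document}

\title{\bf The Brezis--Nirenberg problem for the long-range Choquard equation is solvable for every positive parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical Choquard equation
$$
-\Delta u=\left(\int_{\Omega}\frac{|u(y)|^{2_\mu^*}}{|x-y|^{\mu}}dy\right)|u|^{2_\mu^*-2}u+\lambda u,\qquad u\in H_0^1(\Omega),
$$
where $N\ge3$, $2_\mu^*=(2N-\mu)/(N-2)$ and $0<\mu<\min\{4,N-2\}$. We prove that it has a sign-changing solution for every $\lambda>0$ on every bounded Lipschitz domain $\Omega\subset\R^N$. No symmetry is assumed, $\lambda$ may be an eigenvalue, and $\lambda$ may be arbitrarily small when $N=3$. In this range of $\mu$, this answers the nonlocal form of Brezis' first open problem on general domains.
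\end{abstract}

\section{Introduction and main results}

The solvability of the problem
\begin{equation}\label{local}
-\Delta u=|u|^{2^*-2}u+\lambda u,\qquad u\in H_0^1(\Omega),
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain and $2^*=\frac{2N}{N-2}$, depends on the dimension. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$. Brezis and Nirenberg \cite{BN} found a positive solution for all $\lambda\in(0,\lambda_1)$ when $N\ge4$. In a three-dimensional ball they showed that positive solutions exist only for $\lambda\in(\lambda_1/4,\lambda_1)$. For general domains of $\R^3$, Druet \cite{Dr} characterized the existence of minimizers by the sign of the Robin function.

The first problem in Brezis' list \cite{Br} asks whether the ball carries a sign-changing solution when $0<\lambda\le\lambda_1/4$. Sun, Wei and Yang \cite{SWY} answered it affirmatively by a gluing construction. Fern\'andez, Medina, Neves and Pistoia \cite{FMNP} gave a simpler construction for small $\lambda$. Both works use the symmetries of the ball. Dimension four has a separate difficulty, because the usual linking estimates fail when $\lambda$ is an eigenvalue; see \cite{CW,GR}.

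This paper concerns the nonlocal counterpart of \eqref{local},
\begin{equation}\label{CCE}
-\Delta u=\left(\int_{\Omega}\frac{|u(y)|^{p}}{|x-y|^{\mu}}dy\right)|u|^{p-2}u+\lambda u,\qquad u\in H_0^1(\Omega),
\end{equation}
where $0<\mu<N$ and $p=2_\mu^*=\frac{2N-\mu}{N-2}$. Nonlinearities of this type come from polaron theory and from Hartree models, and \cite{MS} surveys the subject. Problem \eqref{CCE} was introduced by Gao and Yang \cite{GY} on bounded Lipschitz domains. Their existence theorem requires that $\lambda>0$ is not an eigenvalue and, if $N=3$, that $\lambda$ is large. They also excluded nontrivial solutions for $\lambda<0$ on smooth strictly star-shaped domains.

Later work in dimension three has centered on positive solutions. J. Gao \cite{G} obtained an analogue of Druet's criterion for small $\mu$, and blow-up is studied in \cite{ChW,G,WY}. For sign-changing solutions of \eqref{CCE}, see \cite{LY}. To our knowledge, it has remained open for every $\mu$ whether \eqref{CCE} is solvable for all $\lambda>0$ on a general domain of $\R^3$ or $\R^4$.

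We recall the facts on which the variational approach rests. Put $q=\frac{2N}{2N-\mu}$, so that $pq=2^*$, and
$$
\cb(f,g)=\int_{\R^N}\int_{\R^N}\frac{f(x)g(y)}{|x-y|^\mu}dxdy,\qquad D(u)=\cb(|u|^p,|u|^p).
$$

\begin{Prop}[Hardy--Littlewood--Sobolev inequality, see \cite{LL}]\label{HLS}
The form $\cb$ is bounded and positive semidefinite on $L^q(\R^N)$. Convolution with $|x|^{-\mu}$ is bounded from $L^q(\R^N)$ to $L^{2N/\mu}(\R^N)$.
\end{Prop}

Write $\|u\|^2=\int|\nabla u|^2$, and let $S_{H,L}$ be the infimum of $\|u\|^2/D(u)^{1/p}$ over $D^{1,2}(\R^N)\setminus\{0\}$. The limit equation of \eqref{CCE} is
\begin{equation}\label{lim}
-\Delta u=\big(|x|^{-\mu}*|u|^p\big)|u|^{p-2}u,\qquad u\in D^{1,2}(\R^N).
\end{equation}
Its energy is $J_\infty(u)=\frac12\|u\|^2-\frac1{2p}D(u)$. We set
$$
\kappa=\frac{p-1}{2p},\qquad \beta=\kappa S_{H,L}^{\frac p{p-1}}=\frac{N+2-\mu}{4N-2\mu}S_{H,L}^{\frac{2N-\mu}{N+2-\mu}}.
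$$

\begin{Prop}[\cite{GY,DY}]\label{class}
A positive multiple $U$ of $(1+|x|^2)^{-\frac{N-2}2}$ solves \eqref{lim} and has energy $\beta$. If $0<\mu<\min\{4,N\}$, every positive solution of \eqref{lim} has the form $\vr^{-\frac{N-2}2}U((x-\xi)/\vr)$ with $\vr>0$ and $\xi\in\R^N$.
\end{Prop}

From now on we assume
\begin{equation}\label{range}
N\ge3,\qquad 0<\mu<\min\{4,N-2\}.
\end{equation}
Thus $p>2$, and the kernel decays more slowly than the Newtonian one. The solutions of \eqref{CCE} are the critical points of
$$
J_\lambda(u)=\frac12\|u\|^2-\frac\lambda2\int_\Omega u^2-\frac1{2p}D(u).
$$
Our main results are the following.

\begin{thm}\label{main}
Assume \eqref{range}, and let $\Omega\subset\R^N$ be a bounded Lipschitz domain. For every $\lambda>0$, problem \eqref{CCE} has a sign-changing solution $u$ with $J_\lambda(u)<2\beta$. If $\lambda<\lambda_1$, then $u$ can be chosen to have the least energy among all sign-changing solutions.
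\end{thm}

\begin{thm}\label{pot}
Let $N,\mu,\Omega$ be as above, and let $a\in L^\infty(\Omega)$ be positive on a set of positive measure. If $N=3$, assume that $0$ is not a Dirichlet eigenvalue of $-\Delta-a$. Then \eqref{CCE}, with $a(x)$ in place of $\lambda$, has a sign-changing solution of energy less than $2\beta$.
\end{thm}

\begin{cor}\label{iff}
Assume \eqref{range}, and let $\Omega$ be smooth, bounded and strictly star-shaped. Then \eqref{CCE} has a nontrivial solution if and only if $\lambda>0$.
\end{cor}

The main cases are $N=3$, $\mu<1$ and $N=4$, $\mu<2$. Theorem \ref{pot} shows that in dimension three a local sign condition on the potential suffices for existence, whatever the sign of the Robin function. The energy bound has no analogue for \eqref{local}. In the three-dimensional ball with $0<\lambda<\lambda_1/4$, every sign-changing solution of \eqref{local} has more energy than two bubbles \cite{BEP}. We do not treat $\mu\ge N-2$, which includes the Newtonian kernel, and we prove no multiplicity result.

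The usual method looks for a minimax level below $\beta$, which is impossible for $N=3$ and small $\lambda$. We work instead below the least energy $\cn$ of a sign-changing solution of \eqref{lim}. The proof has three steps.

First, for $\mu<N-2$ the nonlocal attraction between bubbles of opposite signs exceeds their local repulsion. It follows that $\cn<2\beta$ and that $\cn$ is attained. Ghimenti and Van Schaftingen \cite{GS} discovered this mechanism for the subcritical Choquard equation.

Second, a Kelvin transform centered at a zero of a minimizer gives a square integrable minimizer, even for $N=3$. This device is taken from \cite{SWY}; see also \cite{FMNP}. Those papers need a nondegenerate profile, while here minimality replaces nondegeneracy. A convexity inequality reduces the energy estimate to a weighted eigenvalue problem, in the spirit of \cite{AH}. At an eigenvalue in dimension three, we place the profile near the boundary and rotate it so that it almost decouples from the eigenspace.

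Third, we cross the level $\beta$ by a Borsuk--Ulam argument, related to the index counting of Clapp and Weth \cite{CW}. For $\lambda<\lambda_1$ we use a nodal Nehari set, as in \cite{CSS}.

We write $|\cdot|_s$ for the $L^s$ norm and $u^\pm=\max\{\pm u,0\}$. Functions on $\Omega$ are extended by zero, and $c,C$ denote positive constants. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. A $(PS)_c$ sequence of a functional $J$ is a sequence with $J(u_n)\to c$ and $J'(u_n)\to0$.

Section 2 contains the compactness lemmas, and Section 3 treats the limit equation. The main energy estimate is proved in Section 4. Sections 5 and 6 prove the two theorems, and Section 7 proves the corollary.

\section{Preliminary results}

We treat two settings together. In the first, $H=H_0^1(\Omega)$ and $a\in L^\infty(\Omega)$. In the second, $\Omega=\R^N$, $H=D^{1,2}(\R^N)$ and $a=0$. Let
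$$
Q(u)=\|u\|^2-\int au^2,\qquad J(u)=\frac12Q(u)-\frac1{2p}D(u),\qquad R(u)=\frac{Q(u)}{D(u)^{1/p}}.
$$
If $Q(u)>0$, then $\max_tJ(tu)=\ce(R(u))$, where $\ce(\rho)=\kappa\rho^{p/(p-1)}$. For $u\in L^{2^*}(\R^N)$ put
$$
V_u=|x|^{-\mu}*|u|^p,\qquad w_u=V_u|u|^{p-2}\in L^{N/2}(\R^N).
$$
Since $p>2$, the functional $D$ is $C^2$ on $L^{2^*}(\R^N)$, and $D'(u)\varphi=2p\int w_uu\varphi$.

\begin{lem}\label{convex}
For all $u\in H$ and $z\in L^{2^*}(\R^N)$,
$$
J(u)\le\frac12\Big(Q(u)-\int w_zu^2\Big)+\kappa D(z).
$$
\end{lem}

\begin{proof}
The positivity of $\cb$ gives $D(u)\ge2\cb(|u|^p,|z|^p)-D(z)$. The convexity of $t\mapsto t^{p/2}$ gives $2|u|^p\ge p|z|^{p-2}u^2-(p-2)|z|^p$. Hence $D(u)\ge p\int w_zu^2-(p-1)D(z)$.
\end{proof}

The next lemma handles concentration at a Lipschitz boundary. It is a difference quotient version of the translation argument of Esteban and Lions \cite{EL}.

\begin{lem}\label{epi}
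Let $G=\{x_N>g(x')\}$, where $g$ is Lipschitz on $\R^{N-1}$. Suppose that $v\in D^{1,2}(\R^N)$ vanishes outside $G$ and satisfies $-\Delta v=w_vv$ in $G$. Then $v$ solves \eqref{lim}.
\end{lem}

\begin{proof}
For $t>0$ let $v_t(x)=v(x',x_N-t)$ and $h=v_t-v$. The support of $v_t$ has positive distance from $\partial G$, and $v_t\to v$ as $t\to0$. So $v_t$ and $v$ lie in the closure of $C_c^\infty(G)$, and $h$ is an admissible test function. Using $\|v+h\|=\|v\|$, then the equation, and then $D(v+h)=D(v)$, we get
$$
\|h\|^2=-2\int\nabla v\cdot\nabla h=-\frac1pD'(v)h=\frac1p\int_0^1(1-s)D''(v+sh)(h,h)\,ds.
$$
Fix $\tilde v\in C_c^\infty(\R^N)$ close to $v$ in $L^{2^*}$. By the continuity of $D''$, for small $t$ and all $s\in[0,1]$,
$$
D''(v+sh)(h,h)\le\|h\|^2+D''(\tilde v)(h,h)\le\|h\|^2+C|h|_2^2.
$$
Since $|h|_2\le t\|v\|$, it follows that $\|h\|\le Ct$. On the strip $G_t=\{g<x_N<g+t\}$ we have $h=-v$. Therefore $\int_{G_t}|\nabla v|^2\le Ct^2$.

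Let $\varphi\in C_c^\infty(\R^N)$ and $\chi_t=\min\{1,(x_N-g)^+/t\}$. The function $\chi_t\varphi$ is admissible, so
$$
J_\infty'(v)\varphi=\int_{G_t}\Big(\nabla v\cdot\nabla\big((1-\chi_t)\varphi\big)-w_vv(1-\chi_t)\varphi\Big)=O(t\cdot t^{-1/2})+o(1).
$$
Letting $t\to0$ proves the lemma.
\end{proof}

\begin{lem}\label{PS}
Let $\{u_n\}$ be a $(PS)_c$ sequence of $J$ with $0<c<2\beta$ and $u_n\rightharpoonup u$ in $H$.

(i) We have $J'(u)=0$ and $J(u)\le c$. If $c<J(u)+\beta$, then $u_n\to u$ along a subsequence.

(ii) Suppose that $\Omega=\R^N$ or $u=0$. Then there are $x_n\in\R^N$ and $r_n>0$ such that a subsequence of $v_n=r_n^{(N-2)/2}u_n(x_n+r_n\,\cdot)$ converges strongly in $D^{1,2}(\R^N)$ to a solution $v$ of \eqref{lim} with $J_\infty(v)=c$.
\end{lem}

\begin{proof}
We pass to subsequences without further mention.

(i) We may assume that $u_n\to u$ a.e. Then $|u_n|^p\rightharpoonup|u|^p$ in $L^q$, and so $V_{u_n}\rightharpoonup V_u$ in $L^{2N/\mu}$. For $\varphi\in C_c^\infty$ we have $|u_n|^{p-2}u_n\varphi\to|u|^{p-2}u\varphi$ in $L^q$, because $(p-1)q<2^*$. Hence $J'(u)=0$.

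The nonlocal Brezis--Lieb lemma \cite[Lemma 2.2]{GY} gives
$$
D(u_n)=D(u)+D(u_n-u)+o(1).
$$
Also $Q(u_n)=Q(u)+\|u_n-u\|^2+o(1)$. Since $Q(u_n)-D(u_n)\to0$ and $Q(u)=D(u)$, the numbers $\|u_n-u\|^2$ and $D(u_n-u)$ have a common limit $l$, and $c=J(u)+\kappa l$. The inequality $l\ge S_{H,L}l^{1/p}$ shows that $l=0$ or $\kappa l\ge\beta$.

(ii) Since $\kappa D(u_n)\to c>0$, the sequence does not tend to zero in $L^{2^*}$. A bounded sequence in $D^{1,2}(\R^N)$ with this property has a nonzero weak limit after suitable translations and dilations \cite{So}. So we may assume that $v_n\rightharpoonup v\ne0$. If $\Omega=\R^N$, then $v$ solves \eqref{lim} by (i).

Now let $\Omega$ be bounded and $u=0$. Then $|u_n|_2\to0$, so $\{u_n\}$ is a $(PS)_c$ sequence of $J_\infty$ restricted to $H_0^1(\Omega)$. Also $r_n=|u_n|_2/|v_n|_2\to0$.

If $\operatorname{dist}(x_n,\partial\Omega)/r_n\to\infty$, then $x_n\in\Omega$ because $v\ne0$. The rescaled domains exhaust $\R^N$, and $v$ solves \eqref{lim}. Otherwise we may take $x_n\in\partial\Omega$ and assume that $\{x_n\}$ converges. In a Lipschitz chart at the limit point, the rescaled boundary graphs converge locally uniformly to a Lipschitz graph. Then $v$ satisfies the assumptions of Lemma \ref{epi}, and again it solves \eqref{lim}.

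In all cases $J_\infty(v)\ge\beta$, so $c<J_\infty(v)+\beta$. The splitting argument in (i), applied to $v_n$, gives $v_n\to v$.
\end{proof}

Let $\Sigma=\{u\in H:\|u\|=1\}$. The functional $R$ is $C^2$, even and homogeneous of degree zero on $H\setminus\{0\}$. Hence the field $-\nabla R/(1+\|\nabla R\|)$ generates a global odd flow $\eta_t$ on $\Sigma$. Along this flow
\begin{equation}\label{flow}
-\frac d{dt}R=\frac{\|\nabla R\|^2}{1+\|\nabla R\|}=\|\nabla R\|\,\|\dot\eta\|\ge\|\dot\eta\|^2.
\end{equation}

\begin{lem}\label{scale}
Let $u_n\in\Sigma$, $R(u_n)\to\rho>0$ and $\nabla R(u_n)\to0$. Then there are $t_n$ in a compact subset of $(0,\infty)$ such that $\{t_nu_n\}$ is a $(PS)_{\ce(\rho)}$ sequence of $J$.
\end{lem}

\begin{proof}
On a bounded domain, $D(u)\ge c|u|_p^{2p}\ge c|u|_2^{2p}$. Thus in both settings
\begin{equation}\label{Dlow}
1\le(R(u)+C)D(u)^{1/p}\qquad\text{on }\Sigma.
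\end{equation}
So, for large $n$, the numbers $D(u_n)$ and $Q(u_n)$ stay in a compact subset of $(0,\infty)$. Take $t_n^{2p-2}=Q(u_n)/D(u_n)$. Then $J(t_nu_n)=\ce(R(u_n))$ and $J'(t_nu_n)=\frac12t_nD(u_n)^{1/p}R'(u_n)$.
\end{proof}

\section{The limit equation}

The first two lemmas of this section hold whenever $Q$ is coercive on $H$. They will be used again in Section 5.

For $u,v\in H$ put $m(u,v)=Q(v)^{-1}\int V_u|v|^p$, with $m(u,0)=0$. Then
\begin{equation}\label{mb}
0\le m(u,v)\le C\|u\|^p|v|_{2^*}^{p-2}.
\end{equation}
Hence $\ell(u)=m(u,u^+)-m(u,u^-)$ is continuous and odd. Define
$$
Z=\{u\in\Sigma:\ell(u)=0\},\qquad\Lambda=\inf_ZR>0.
$$
Every two-dimensional subspace $F$ of $H$ meets $Z$, so
\begin{equation}\label{two}
\ce(\Lambda)\le\sup_FJ.
\end{equation}
If $u$ is a sign-changing critical point of $J$, then $m(u,u^\pm)=1$. Thus $u/\|u\|\in Z$ and $J(u)\ge\ce(\Lambda)$.

\begin{lem}\label{nodPS}
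Let $Q$ be coercive. Then $J$ has a bounded $(PS)_{\ce(\Lambda)}$ sequence with $\liminf|u_n^\pm|_{2^*}>0$.
\end{lem}

\begin{proof}
On $Z$ we have $m(u,u^+)=m(u,u^-)=D(u)/Q(u)$. By \eqref{Dlow} and \eqref{mb},
\begin{equation}\label{parts}
|u^\pm|_{2^*}\ge c\qquad\text{if }u\in Z\text{ and }R(u)\le\Lambda+1.
\end{equation}
Let $0<\delta<1$, and choose $u\in Z$ with $R(u)<\Lambda+\delta$. Let $z$ be the positive multiple of $u$ with $Q(z)=D(z)$. Then $Q(z^\pm)=\int w_z(z^\pm)^2$. By Lemma \ref{convex}, $J\le\kappa D(z)=\ce(R(u))$ on $F=\operatorname{span}\{z^+,z^-\}$. Hence $R<\Lambda+\delta$ on the circle $F\cap\Sigma$.

The odd function $\ell\circ\eta_1$ vanishes at some point $v$ of this circle. Thus $\eta_1v\in Z$, and $\Lambda\le R(\eta_tv)<\Lambda+\delta$ for $0\le t\le1$. By \eqref{flow}, $\int_0^1\|\dot\eta_tv\|^2dt\le\delta$. So for some $t\in[0,1]$,
$$
\|\dot\eta_tv\|\le\sqrt\delta\qquad\text{and}\qquad\|\eta_tv-\eta_1v\|\le\sqrt\delta.
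$$
Now let $\delta\to0$, and use \eqref{parts} and Lemma \ref{scale}.
\end{proof}

\begin{lem}\label{attract}
Let $Q$ be coercive, and let $u\in H\setminus\{0\}$ satisfy $Q(u)=D(u)$. Then $\ce(\Lambda)<J(u)+\beta$.
\end{lem}

\begin{proof}
By Lebesgue's differentiation theorem, we may assume that $0\in\Omega$ and $\int_{B_r}(|u|^{2^*}+|\nabla u|^2)=O(r^N)$ as $r\to0$. Put $\vr=r^2$ and
$$
\varphi=\Big(1-\zeta\Big(\frac x{2r}\Big)\Big)u,\qquad\psi=\zeta\Big(\frac xr\Big)\vr^{-\frac{N-2}2}U\Big(\frac x\vr\Big).
$$
These functions have disjoint supports. Direct computation and Proposition \ref{HLS} give
\begin{align*}
Q(\varphi)&=Q(u)+O(r^{N-2}),&D(\varphi)&=D(u)+O(r^{N-\mu/2}),\\
\|\psi\|^2&=\|U\|^2+O(r^{N-2}),&D(\psi)&=D(U)+O(r^{N-\mu/2}).
\end{align*}
Moreover, $|\psi|_2^2$ is $O(r^3)$ if $N=3$ and $O(r^4|\log r|)$ if $N\ge4$. By \eqref{range}, all these errors are $o(r^\mu)$. Hence
$$
\max_sJ(s\varphi)=J(u)+o(r^\mu),\qquad\max_tJ(t\psi)=\beta+o(r^\mu).
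$$
On the other hand,
$$
J(s\varphi+t\psi)=J(s\varphi)+J(t\psi)-\frac{|st|^p}p\cb(|\varphi|^p,\psi^p),
$$
and $\cb(|\varphi|^p,\psi^p)\ge c\int\psi^p\ge c\vr^{\mu/2}=cr^\mu$.

Choose $s_0>0$, independent of $r$, such that $J(s\varphi)\le J(u)/2$ and $J(s\psi)\le\beta/2$ for $|s|\le s_0$. If $\min\{|s|,|t|\}\le s_0$, then $J(s\varphi+t\psi)\le J(u)+\beta-c$ for small $r$. Otherwise
$$
J(s\varphi+t\psi)\le J(u)+\beta-cr^\mu+o(r^\mu).
$$
The lemma follows from \eqref{two}.
\end{proof}

Let $\cn$ be the value of $\ce(\Lambda)$ for $\Omega=\R^N$.

\begin{Prop}\label{profile}
We have $\cn<2\beta$, and every sign-changing solution of \eqref{lim} has energy at least $\cn$. Moreover, there is a solution $W$ of \eqref{lim} with $\kappa D(W)=\cn$ such that, with $w=w_W$:

(i) $|W(x)|\le C(1+|x|)^{1-N}$ and $w(x)\le C(1+|x|)^{-p-2}$;

(ii) $\int wW=0$;

(iii) some $\Phi\in C_c^\infty(\R^N)$ satisfies $\|\Phi\|^2-\int w\Phi^2=-1$.
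\end{Prop}

\begin{proof}
Lemma \ref{attract} with $u=U$ gives $\cn<2\beta$. The lower bound was noted after \eqref{two}. By Lemmas \ref{nodPS} and \ref{PS}(ii), there is a sign-changing solution $v$ with $J_\infty(v)=\kappa D(v)=\cn$.

Since $w_v\in L^{N/2}$, the Brezis--Kato theorem \cite{BK} gives $v\in L^s_{\rm loc}$ for all $s<\infty$. Splitting the kernel at $|x|=1$, we get $V_v\in L^\infty_{\rm loc}$. Elliptic regularity then gives $v\in C^1$. This argument applies to every solution of \eqref{lim}.

After a translation we may assume that $v(0)=0$. Let
$$
W(x)=|x|^{2-N}v(x/|x|^2).
$$
The Kelvin transform preserves $\|\cdot\|$ and $D$, so $W$ is a sign-changing solution with the same energy. A change of variables gives $V_W(x)=|x|^{-\mu}V_v(x/|x|^2)$. For $|x|\ge1$ we therefore have $|W|\le C|x|^{1-N}$ and $V_W\le C|x|^{-\mu}$. Both functions are locally bounded, and $\mu+(N-1)(p-2)=p+2$. This proves (i).

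For (ii), let $r\to\infty$ in
$$
\int wW\zeta(x/r)=-\int W\Delta\big(\zeta(x/r)\big)=O(1/r).
$$

If (iii) fails, then by density the form $\|u\|^2-\int wu^2$ is nonnegative on $D^{1,2}(\R^N)$. It vanishes at $W^+$, so $-\Delta W^+=wW^+\ge0$. The strong maximum principle gives $W^+>0$ everywhere, which is a contradiction.
\end{proof}

\section{The energy estimate}

In Sections 4--6, $\Omega$ is a bounded Lipschitz domain, and either $a\equiv\lambda>0$ or $a$ is as in Theorem \ref{pot}. Let $Y_-$ be the span of the Dirichlet eigenfunctions of $-\Delta-a$ with negative eigenvalues, and let $Y_0$ be the kernel. Put
$$
Y=Y_-\oplus Y_0,\qquad j=\dim Y.
$$
We write $y=y_-+y_0$ for $y\in Y$. Eigenfunctions are bounded, so $|y|_\infty+|\Delta y|_\infty\le C|y|_2$ in $\Omega$ for all $y\in Y$.

The first lemma is needed only at eigenvalues in dimension three.

\begin{lem}\label{bdry}
Let $N=3$, $a\equiv\lambda$ and $0<\alpha<2/3$. There are $x_0\in\partial\Omega$ and a unit vector $\nu$ with the following properties. For all small $d>0$, the point $\xi=x_0+4d\nu$ satisfies $B_{3d}(\xi)\subset\Omega$. Moreover, there is a unit vector $\omega_d$ such that
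$$
\sup_{B_{2d}(\xi)}\big(|y|+d|\nabla y|+d^2|\nabla^2y|\big)+|\omega_d\cdot\nabla y(\xi)|\le Cd^\alpha|y|_2\qquad\text{for all }y\in Y_0.
$$
\end{lem}

\begin{proof}
By Rademacher's theorem, $\partial\Omega$ has a tangent plane at some point $x_0$. Choose coordinates in which $x_0=0$ and the inner normal is $\nu=(0,0,1)$. Then $r^{-1}\Omega$ converges locally to $\{x_3>0\}$ as $r\to0$. In particular, $B_{3d}(\xi)\subset\Omega$ for small $d$.

Put $n_r(y)^2=r^{-3}\int_{B_r}y^2$. Each $n_r$ is a Euclidean norm on $Y_0$, because the elements of $Y_0$ are analytic in $\Omega$. Let $\delta=2/3-\alpha$. We claim that for all small $r$ and all $y\in Y_0$,
\begin{equation}\label{decay}
\begin{aligned}
n_{r/2}(y)&\le2^{-1+\delta}n_r(y),\\
n_{r/2}(y)&\le2^{-2+\delta}n_r(y)\qquad\text{if }\int_{B_r}y\,x_3^+=0.
\end{aligned}
\end{equation}
Suppose that one of these inequalities fails for $r_k\to0$ and $y_k\in Y_0$ with $n_{r_k}(y_k)=1$. Caccioppoli's inequality holds up to the boundary, since $y_k\in H_0^1(\Omega)$. So a subsequence of $y_k(r_k\,\cdot)$ converges weakly in $L^2(B_1)$, and strongly in $L^2(B_{1/2})$, to some $h\in H^1_{\rm loc}(B_1)$ with $n_1(h)\le1$.

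The function $h$ vanishes for $x_3<0$ and is harmonic for $x_3>0$. By odd reflection, it is given for $x_3>0$ by an orthogonal series of homogeneous harmonic polynomials that are odd in $x_3$. The first term is a multiple of $x_3$, and the others have degree at least two. Therefore $n_{1/2}(h)\le1/2$, and $n_{1/2}(h)\le1/4$ if $\int_{B_1}hx_3^+=0$. This contradiction proves \eqref{decay}.

Fix a small $r_0$. Given $d$, choose $r=2^{-k}r_0\in[8d,16d)$. Interior estimates and the first line of \eqref{decay} give
\begin{equation}\label{int}
\sup_{B_{2d}(\xi)}\big(|y|+d|\nabla y|+d^2|\nabla^2y|\big)\le Cn_r(y)\le Cd^{1-\delta}|y|_2.
\end{equation}
If $\dim Y_0\le2$, take $\omega_d$ orthogonal to $\nabla y(\xi)$ for all $y\in Y_0$.

Suppose that $\dim Y_0\ge3$. By \eqref{decay}, for $\rho\le r_0$ the identity map $(Y_0,n_\rho)\to(Y_0,n_{\rho/2})$ has singular values
$$
s_1\le2^{-1+\delta},\qquad s_3\le s_2\le2^{-2+\delta}.
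$$
The product $s_1s_2s_3$ is the norm of the third exterior power, so it is submultiplicative. Hence the third singular value of the identity map $(Y_0,n_{r_0})\to(Y_0,n_r)$ is at most $2^{-k(5/3-\delta)}$. In other words, $n_r(y)\le Cd^{5/3-\delta}|y|_2$ on a subspace $Y'\subset Y_0$ of codimension two. By \eqref{int}, $|\nabla y(\xi)|\le Cd^\alpha|y|_2$ on $Y'$. It remains to choose $\omega_d$ orthogonal to $\nabla y(\xi)$ for all $y$ in the two-dimensional $L^2$-orthogonal complement of $Y'$ in $Y_0$.
\end{proof}

\begin{Prop}\label{key}
There is a subspace $F\subset H_0^1(\Omega)$ of dimension $j+2$ such that $\sup_FJ<\cn$.
\end{Prop}

\begin{proof}
{\it Step 1. Choice of parameters.} Let $\vr>0$ be small, and let $W,w,\Phi$ be as in Proposition \ref{profile}. We distinguish two cases.

{\it Case 1: $N\ge4$ or $Y_0=\{0\}$.} Let $\xi\in\Omega$ be a Lebesgue point of $a$ with $a(\xi)>0$. Fix a small $d>0$ with $B_{3d}(\xi)\subset\Omega$, and put
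$$
\Omega'=\Omega\setminus B_{3d}(\xi),\qquad\tau=\vr^2|\log\vr|.
$$

{\it Case 2: $N=3$ and $Y_0\ne\{0\}$.} Here $a\equiv\lambda$. Take $x_0,\xi,\omega_d$ from Lemma \ref{bdry}, fix a small $r_1>0$, and put
$$
\alpha=\tfrac{13}{20},\qquad d=\vr^{8/25},\qquad\Omega'=\Omega\setminus B_{r_1}(x_0),\qquad\tau=\vr^{7/5}.
$$
Rotate $W$ and $\Phi$ so that the vector $b=\int x\,wW\,dx$ is a multiple of $\omega_d$. This does not change any of the constants below.

We take the fixed radius so small that $\int_{\Omega'}y^2\ge\frac12|y|_2^2$ on $Y$. In both cases
\begin{equation}\label{small}
(\vr/d)^N=o(\vr^2),\qquad\vr^{1/2}=o(d).
\end{equation}
Let $\chi=\zeta((x-\xi)/d)$ and
$$
W_\vr=\vr^{-\frac{N-2}2}W\Big(\frac{x-\xi}\vr\Big),\quad\Phi_\vr=\vr^{-\frac{N-2}2}\Phi\Big(\frac{x-\xi}\vr\Big),\quad w_\vr=\vr^{-2}w\Big(\frac{x-\xi}\vr\Big).
$$
Then $w_\vr=w_{W_\vr}$. Put
$$
\psi=\chi W_\vr,\qquad F=Y+\operatorname{span}\{\Phi_\vr,\psi\},\qquad\theta=\frac{a(\xi)|W|_2^2}{2D(W)}.
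$$
Consider the quadratic form
$$
A(u)=Q(u)-(1-\theta\vr^2)\int w_\vr u^2-\tau\int_{\Omega'}u^2.
$$
We write $A(\cdot,\cdot)$ and $Q(\cdot,\cdot)$ for the associated bilinear forms. The supports of $\Phi_\vr$ and $\psi$ do not meet $\Omega'$.

\medskip
{\it Step 2. The form $A$ is negative definite on $F$.} The equation $-\Delta W_\vr=w_\vr W_\vr$ and the bound $|W_\vr|\le C\vr^{N/2}|x-\xi|^{1-N}$ give
$$
\|\psi\|^2-\int w_\vr\psi^2=\int W_\vr^2|\nabla\chi|^2\le C(\vr/d)^N=o(\vr^2).
$$
Since $W\in L^2\cap L^\infty$, we have $\int a\psi^2=(a(\xi)|W|_2^2+o(1))\vr^2$. Also $\int w_\vr\psi^2\le D(W)$. The diagonal terms therefore satisfy
\begin{equation}\label{diag}
A(\Phi_\vr)=-1+O(\vr^2),\qquad A(\psi)\le-c\vr^2,\qquad A(y)\le-c[y]^2,
\end{equation}
where $y\in Y$ and $[y]^2=|y_-|_2^2+\tau|y_0|_2^2$. We will show that the cross terms satisfy
\begin{equation}\label{off}
A(\Phi_\vr,\psi)=o(\vr),\qquad A(\Phi_\vr,y)=o(1)[y],\qquad A(\psi,y)=o(\vr)[y].
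\end{equation}

On the support of $\Phi_\vr$ we have $\psi=W_\vr$. The equation for $W_\vr$ then gives $A(\Phi_\vr,\psi)=O(\vr^2)$.

For $y\in Y$ let $M(y)=\sup_{B_{2d}(\xi)}(|y|+d|\nabla y|)$. Interior estimates give $M(y)\le C|y|_2$. By scaling,
\begin{equation}\label{c1}
|A(\Phi_\vr,y)|\le C\vr^{\frac{N-2}2}M(y).
\end{equation}
Next, $|\psi|_1\le C\vr^{N/2}$, so
$$
|Q(\psi,y)|=\Big|\int\psi\,(-\Delta-a)y_-\Big|\le C\vr^{N/2}|y_-|_2.
$$
Put $g=\chi y$. The cancellation $\int wW=0$ gives
\begin{equation}\label{cancel}
\int w_\vr\psi y=\vr^{\frac{N-2}2}\int w(x)W(x)\big(g(\xi+\vr x)-g(\xi)\big)dx.
\end{equation}
By Proposition \ref{profile}(i), $(1+|x|^2)wW$ is integrable. Since $|\nabla g|\le CM(y)/d$, we obtain
\begin{equation}\label{c2}
|A(\psi,y)|\le C\vr^{N/2}d^{-1}|y|_2.
\end{equation}
By \eqref{small}, the estimates \eqref{c1} and \eqref{c2} imply \eqref{off} for $y\in Y_-$. In Case 1 they also imply it for $y\in Y_0$, because then either $y=0$, or $N\ge4$ and $\vr=o(\sqrt\tau)$.

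It remains to treat $y\in Y_0$ in Case 2. Lemma \ref{bdry} gives
$$
M(y)+|b\cdot\nabla y(\xi)|\le Cd^\alpha|y|_2,\qquad|\nabla^2g|\le Cd^{\alpha-2}|y|_2.
$$
We have $Q(\psi,y)=0$. Taylor's formula in \eqref{cancel} and the bound $\vr\le d^2$ yield
$$
|A(\psi,y)|\le\vr^{3/2}\big(|b\cdot\nabla y(\xi)|+C\vr d^{\alpha-2}|y|_2\big)\le C\vr^{3/2}d^\alpha|y|_2.
$$
By \eqref{c1}, $|A(\Phi_\vr,y)|\le C\vr^{1/2}d^\alpha|y|_2$. Since $\vr^{1/2}d^\alpha=\vr^{0.708}$ and $\sqrt\tau=\vr^{0.7}$, this completes the proof of \eqref{off}.

For small $\vr$, \eqref{diag} and \eqref{off} give
$$
A(k_1\Phi_\vr+k_2\psi+y)\le-c\big(k_1^2+\vr^2k_2^2+[y]^2\big)
$$
for all $k_1,k_2\in\R$ and $y\in Y$. Hence $\dim F=j+2$ and $A\le0$ on $F$.

\medskip
{\it Step 3. Choice of the weight.} Let $K$ be a large constant, independent of $\vr$. Define $s,t>0$ and $z$ by
$$
s^{2p-2}=1-\theta\vr^2,\qquad t^{p-2}=K\tau\vr^{-\mu/2},\qquad z=\big(s^p|W_\vr|^p+t^p\mathbf 1_\Omega\big)^{1/p}.
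$$
Since $z\ge s|W_\vr|$, we have $w_z\ge(1-\theta\vr^2)w_\vr$ everywhere. In $\Omega$ we also have
$$
V_z\ge c\int_{B_1(\xi)}|W_\vr|^p\ge c\vr^{\mu/2},
$$
and so $w_z\ge c\vr^{\mu/2}t^{p-2}\ge2\tau$ there. On $\Omega'$ we have $w_\vr\le C\vr^p\le\tau$. Together these bounds give
$$
w_z\ge(1-\theta\vr^2)w_\vr+\tau\mathbf 1_{\Omega'}.
$$
By Step 2 and Lemma \ref{convex}, $\sup_FJ\le\kappa D(z)$.

The Riesz potential of $\mathbf 1_\Omega$ is bounded, and $\int|W_\vr|^p=C\vr^{\mu/2}$. Hence
$$
D(z)\le(1-\theta\vr^2)D(W)+C\big(\vr^{\mu/2}t^p+t^{2p}\big).
$$
Since $(N-2)(p-2)=4-\mu$, we have
$$
\vr^{\mu/2}t^p=C\vr^N(\tau/\vr^2)^{\frac p{p-2}}=o(\vr^{N-1}).
$$
The last estimate is clear in Case 1. In Case 2 it holds because $\tau/\vr^2=\vr^{-3/5}$ and $p=6-\mu>5$, so that $\frac p{p-2}<\frac53$. It follows that $t^{2p}=o(\vr^{2N-2-\mu})=o(\vr^2)$. Thus $\kappa D(z)<\kappa D(W)=\cn$ for small $\vr$.
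\end{proof}

\section{The case $0<\lambda<\lambda_1$}

In this section $j=0$, so that $Q$ is coercive. For $a\equiv\lambda$ this means $0<\lambda<\lambda_1$.

\medskip\noindent
{\bf Proof of Theorems \ref{main} and \ref{pot}: Case $j=0$.}
By \eqref{two} and Proposition \ref{key}, $\ce(\Lambda)<\cn<2\beta$. Let $\{u_n\}$ be the sequence from Lemma \ref{nodPS}. We may assume that $u_n\rightharpoonup u$.

If $u=0$, Lemma \ref{PS}(ii) gives a solution $v$ of \eqref{lim} with energy $\ce(\Lambda)$. The norms $|u_n^\pm|_{2^*}$ are invariant under rescaling, so $v$ changes sign. This contradicts Proposition \ref{profile}.

Hence $u\ne0$. By Lemma \ref{attract}, $\ce(\Lambda)<J(u)+\beta$, and Lemma \ref{PS}(i) gives $u_n\to u$ along a subsequence. So $u$ is a sign-changing solution with $J(u)=\ce(\Lambda)<2\beta$. As noted after \eqref{two}, no sign-changing solution has smaller energy. \hfill$\Box$

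\section{The case $\lambda\ge\lambda_1$}

In this section $j\ge1$. Testing the equation with the positive first eigenfunction of $-\Delta-a$, whose eigenvalue is nonpositive, shows that every nontrivial solution changes sign.

\medskip\noindent
{\bf Proof of Theorems \ref{main} and \ref{pot}: Case $j\ge1$.}
Suppose, for a contradiction, that there is no nontrivial solution with $J(u)<\cn$. Let $P$ be the $L^2$-orthogonal projection onto $Y$, and let $F$ be as in Proposition \ref{key}. Put
$$
\rho_0=\inf_{\Sigma\cap\ker P}R,\qquad\rho_1=\max_{\Sigma\cap F}R,\qquad\Sigma_0=\{u\in\Sigma:\rho_0\le R(u)\le\rho_1\}.
$$
The form $Q$ is coercive on $\ker P$, and $F\cap\ker P\ne\{0\}$. Hence $0<\rho_0\le\rho_1$. Proposition \ref{key} gives $\ce(\rho_1)<\cn$. The function
$$
h(u)=|u^+|_{2^*}-|u^-|_{2^*}
$$
is odd and Lipschitz on $H$. Let $L$ be its Lipschitz constant, and put $\gamma=|U|_{2^*}/(2\|U\|)$.

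{\it Step 1. Almost critical points have a definite sign.} Let $u_n\in\Sigma_0$ satisfy $\nabla R(u_n)\to0$ and $R(u_n)\to\rho$. Lemma \ref{scale} gives a bounded Palais--Smale sequence $\{t_nu_n\}$ at the level $\ce(\rho)<\cn$. By Lemma \ref{PS}(i) and our assumption, it converges weakly to zero. By Lemma \ref{PS}(ii), a rescaled subsequence converges strongly to a solution $v\neq0$ of \eqref{lim} with $J_\infty(v)<\cn$.

This solution cannot change sign. By the strong maximum principle and Proposition \ref{class}, it is a rescaling of $\pm U$. Therefore $\rho=S_{H,L}$ and $|h(u_n)|\to2\gamma$ along the subsequence. Consequently, for every $\sigma>0$ there is $\delta(\sigma)>0$ such that
\begin{equation}\label{near}
u\in\Sigma_0,\ \ \|\nabla R(u)\|\le\delta(\sigma)\quad\Longrightarrow\quad|R(u)-S_{H,L}|<\sigma,\ \ |h(u)|>\gamma.
\end{equation}

{\it Step 2. The sign is constant along a trajectory.} Put $\sigma=\gamma\delta(1)/L$ and $\delta=\delta(\sigma)$. Consider an arc of a trajectory of $\eta$ in $\Sigma_0$ along which $h$ takes both values $\gamma$ and $-\gamma$. It contains a subarc of length at least $2\gamma/L$ on which $|h|\le\gamma$. On this subarc $\|\nabla R\|>\delta(1)$ by \eqref{near}. So $R$ drops by at least $2\sigma$, by \eqref{flow}.

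However, by \eqref{near}, the values of $R$ at two points of $\Sigma_0$ with $\|\nabla R\|\le\delta$ differ by less than $2\sigma$. Hence, on any trajectory arc in $\Sigma_0$, the function $h$ has the same nonzero sign at all points where $\|\nabla R\|\le\delta$.

{\it Step 3. The topological argument.} Choose $T$ with $T\delta^2/(1+\delta)>\rho_1$, and define
$$
\Gamma(u)=\int_0^T\big(\delta-\|\nabla R(\eta_tu)\|\big)^+h(\eta_tu)\,dt.
$$
The map $u\mapsto(P\eta_Tu,\Gamma(u))$ is odd and continuous from the $(j+1)$-dimensional sphere $\Sigma\cap F$ to $Y\times\R\cong\R^{j+1}$. By the Borsuk--Ulam theorem it vanishes at some $u$.

Since $P\eta_Tu=0$, we have $R(\eta_Tu)\ge\rho_0$. Thus $\eta_tu\in\Sigma_0$ for $0\le t\le T$. By \eqref{flow} and the choice of $T$, we have $\|\nabla R(\eta_tu)\|<\delta$ for some such $t$. By Step 2, the continuous integrand in $\Gamma(u)$ does not change sign and is not identically zero. This contradicts $\Gamma(u)=0$.

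So there is a nontrivial solution with $J(u)<\cn<2\beta$. \hfill$\Box$

\section{Nonexistence}

\noindent
{\bf Proof of Corollary \ref{iff}.}
Existence for $\lambda>0$ is Theorem \ref{main}, and nonexistence for $\lambda<0$ is proved in \cite{GY}. Let $\lambda=0$, let $\Omega$ be strictly star-shaped about the origin, and let $u$ be a solution.

We repeat the proof of Lemma \ref{epi} with dilations in place of translations. The function $u_t=(1+t)^{(N-2)/2}u((1+t)\,\cdot)$ lies in $H_0^1(\Omega)$, and
$$
\|u_t\|=\|u\|,\qquad D(u_t)=D(u),\qquad|u_t-u|_2\le Ct.
$$
As before, $\|u_t-u\|\le Ct$ for small $t$. The function $u_t$ vanishes within distance $ct$ of $\partial\Omega$. So the integral of $|\nabla u|^2$ over this layer is $O(t^2)$, and the same cutoff argument shows that $u$ solves \eqref{lim} in $\R^N$.

By the proof of Proposition \ref{profile}, $w_u$ is locally bounded. Since $u$ vanishes outside $\Omega$, unique continuation for $-\Delta u=w_uu$ gives $u=0$. \hfill$\Box$

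\end{document}
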